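\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{Dark Matter lenses as vacuum spacetimes in the weak and in the strong field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we will show that empty spacetime can imitate every weak gravitational lens. For an arbitrary perturbation $\eta+\varepsilon h$ of the Minkowski metric on a bounded region, we construct smooth exact solutions of the vacuum Einstein equation whose light rays agree with those of the perturbation up to $o(\varepsilon)$. The tensor $h$ may depend on time, and it needs no symmetry, field equation or energy condition. For one line of sight we remove the weak field limit too: every thin lens of finite strength is approximated, with its images, magnifications and time delays, by exact vacuum waves. Finally, we construct a vacuum halo with the lensing of the cored isothermal sphere. Its equation of state is $w=1/3$, and we show that $w=0$ is impossible in the weak field limit considered here.
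\end{abstract}

\maketitle

\section{Introduction}

The case for dark matter began with the velocities of galaxies in the Coma cluster, studied by Zwicky \cite{Zwicky}, and it became pressing with the flat rotation curves of Rubin, Ford and Thonnard \cite{Rubin}. Today the most detailed maps of the invisible mass come from gravitational lensing \cite{SEF}, i.e., from
\begin{itemize}
\item the positions of multiple images,
\item their magnifications and time delays and
\item the weak distortion of background galaxies.
\end{itemize}
All these observations measure the geometry of spacetime. Therefore one may ask whether the geometry alone, without any matter, can produce them.

Asselmeyer-Maluga and Kr\'ol \cite{AK} proposed that a part of dark matter consists of gravitational solitons. They argued that, in the weak field limit, such a soliton deflects light like the singular isothermal sphere and has the equation of state $w=0$. The argument concerns one density profile. It compares one metric coefficient with that of a spherical lens, and no vacuum solution with this lensing effect is constructed. The strong field was left open.

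Two other lines of work are relevant. It is known that plane gravitational waves focus light \cite{Penrose} and that waves can produce multiple images \cite{Faraoni,Harte}. In these papers the wave is given and its lensing is computed. It is also known that short waves gravitate like radiation \cite{Isaacson,CB}. Burnett \cite{Burnett} conjectured that the high-frequency limits of vacuum spacetimes are the solutions of the Einstein equation with collisionless massless matter, and Green and Wald \cite{GW} proved that the effective energy-momentum tensor is traceless. Exact vacuum approximations were constructed by Huneau and Luk with a translational symmetry \cite{HL1,HL2}, by Luk and Rodnianski for two null dusts \cite{LR}, and by Touati for finitely many null dusts without symmetry \cite{Touati}. In all these theorems the target has to solve the Einstein equation with massless matter. A halo of cold dark matter is not such a target.

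Here we will prescribe the lens freely and construct the vacuum spacetime for it. There are three results.
\begin{itemize}
\item \emph{Every} weak lens is a vacuum lens to first order, simultaneously for the light rays in all directions (Theorem \ref{thm:weak}).
\item \emph{Every} thin lens of finite strength, and in fact every symplectic transformation of a ball of light rays, is a limit of vacuum lenses (Theorem \ref{thm:strong}).
\item The equation of state of a weak vacuum lens is $w=1/3$ (Theorem \ref{thm:state}). This is a weak field version of the result in \cite{GW}.
\end{itemize}
Thus the lensing claim of \cite{AK} holds in a much stronger form, whereas the claim about $w$ must be corrected.

At first we will formulate the properties of a spacetime which can be built from short waves. In section \ref{sec:foliations} we will realize these properties for every lens, up to a conformal factor. The exact vacuum solution is generated in section \ref{sec:generate}, and its light rays are studied in section \ref{sec:lensing}. Then we will turn to the strong field in section \ref{sec:strong}. Finally, in section \ref{sec:state} we will discuss the equation of state and the isothermal halo. We use units with $G=c=1$.

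\section{Spacetime Properties for the Generation of Vacuum Lenses}\label{sec:properties}

The solitons of \cite{AK} have the metric
\[
ds^{2}=f(t,z)\left(dz^{2}-dt^{2}\right)+\gamma_{ab}(t,z)dx^{a}dx^{b}
\]
with a non-diagonal 2-metric $\gamma$ of constant determinant. For a constant determinant, the Ricci tensor along either null coordinate $u=t\pm z$ is
\begin{equation}
R_{uu}=-\frac{1}{4}\tr\left(\gamma^{-1}\partial_{u}\gamma\right)^{2}.\label{eq:Ruu}
\end{equation}
The matrix $\gamma^{-1}\partial_{u}\gamma$ is self-adjoint with respect to $\gamma$. Therefore the vacuum equation forces $\gamma$ to be constant, and the ansatz cannot be used literally. However, the defect (\ref{eq:Ruu}) has a definite sign. It can be cancelled by a slowly varying field with the curvature of a beam of radiation, which is the mechanism of Isaacson \cite{Isaacson}. We will superpose many such waves, and the slowly varying field will be the lens.

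Let $X=(t,x)$ be the coordinates of Minkowski space with the metric $\eta$, which is used to raise indices and to form scalar products. The linearized Ricci tensor of a symmetric tensor field $b$ is
\[
\Ric'(b)_{\mu\nu}=\frac{1}{2}\left(\partial^{\alpha}\partial_{\mu}b_{\nu\alpha}+\partial^{\alpha}\partial_{\nu}b_{\mu\alpha}-\Box b_{\mu\nu}-\partial_{\mu}\partial_{\nu}\tr b\right),
\]
and $R'(b)$ denotes its trace. A unit vector $\omega\in\mathbb{R}^{3}$ defines the null covector $\ell=-dt+\omega\cdot dx$ and a foliation by the null planes $t-\omega\cdot x=const$. We call a smooth $b$ on $\mathbb{R}^{4}$ a \emph{beam field} if there are distinct unit vectors $\omega_{1},\ldots,\omega_{N}$ and smooth functions $F_{1},\ldots,F_{N}$ such that
\begin{enumerate}
\item $\Ric'(b)=\sum_{A}F_{A}\,\ell_{A}\otimes\ell_{A}$,
\item $(\partial_{t}+\omega_{A}\cdot\nabla)F_{A}=0$, i.e., every beam propagates freely, and
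\item $F_{A}>0$, i.e., every beam has positive energy.
\end{enumerate}
The field of an ordinary mass violates the first condition, because $R'(b)=0$ for every beam field. But light rays depend only on the conformal class of the metric, and this freedom turns out to be sufficient. We fix a region $\mathcal{D}=[0,T]\times\{|x|\leq R\}$ of arbitrary size. The next three sections will prove the following result.

\begin{theorem}\label{thm:weak}
Let $h$ be any symmetric tensor field of class $C^{1}$ on $\mathbb{R}^{4}$. For all small $\varepsilon>0$ there are a smooth Lorentz metric $g_{\varepsilon}$ on $\mathcal{D}$ with $\Ric(g_{\varepsilon})=0$ and a smooth function $\Omega_{\varepsilon}$ such that, uniformly on $\mathcal{D}$,
\begin{equation}
\Omega_{\varepsilon}^{-2}g_{\varepsilon}=\eta+\varepsilon h+o(\varepsilon),\qquad\Omega_{\varepsilon}\to1,\qquad\partial g_{\varepsilon}\to0.\label{eq:main}
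\end{equation}
Furthermore, let a light ray of $g_{\varepsilon}$ and a light ray of $\eta+\varepsilon h$ start at the same event in the same spatial direction. As long as they stay in $\mathcal{D}$, their positions $x(t)$ and velocities $\dot{x}(t)$ differ by $o(\varepsilon)$, uniformly over all rays.
\end{theorem}

Deflection angles and time delays are of order $\varepsilon$. So the theorem says that all of them are reproduced to leading order.

\section{A Family of Null Foliations Realizing the Conditions for Every Lens}\label{sec:foliations}

In the previous section we listed three conditions. Now we will fulfill them for an arbitrary lens. The main idea is that a lens on a bounded region can be composed of plane waves with \emph{spacelike} wave vectors, and that each such wave is an interference pattern of five beams. The special role of spacelike wave vectors is familiar from the tomography of spacetime by light rays \cite{LOSU}. The densities of these beams change sign. We will repair this by adding uniform beams, whose field does not deflect light at all.

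\begin{proposition}\label{prop:beams}
For every $h$ as above and every $\delta>0$ there are a beam field $b$ and a smooth function $\psi$ with $\|b-h-\psi\eta\|_{C^{1}(\mathcal{D})}\leq\delta$.
\end{proposition}

The functions $e^{iq\cdot X}$ with real spacelike $q$ span a dense subspace of $C^{1}(\mathcal{D})$. Indeed, a continuous functional which annihilates them is a distribution of compact support. Its Fourier transform is analytic and vanishes on an open set, so the functional is zero, and the Hahn-Banach theorem applies. Therefore we may assume that $h$ is a finite sum of terms $\re(He^{iq\cdot X})$ with $q\cdot q>0$ and constant symmetric $H$.

Let $h_{q}$ be one of these terms. We have
\begin{equation}
\Ric'(\psi\eta)_{\mu\nu}=-\partial_{\mu}\partial_{\nu}\psi-\frac{1}{2}\eta_{\mu\nu}\Box\psi,\qquad R'(\psi\eta)=-3\Box\psi.\label{eq:conformal}
\end{equation}
Because $q\cdot q\neq0$, there is a function $\psi_{q}=\re(ce^{iq\cdot X})$ with $R'(h_{q}+\psi_{q}\eta)=0$. Then
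\[
\Ric'(h_{q}+\psi_{q}\eta)=\re\left(Me^{iq\cdot X}\right),\qquad\tr M=0,\qquad q^{\mu}M_{\mu\nu}=0,
\]
where the last equation is the linearized Bianchi identity. So $M$ is a complex traceless symmetric tensor on the 3-dimensional Lorentzian space $q^{\perp}$. These tensors form a space of dimension five.

In an orthonormal basis of $q^{\perp}$ the null directions are $(1,\cos\varphi,\sin\varphi)$. The components of their squares span the trigonometric polynomials of degree at most two. Hence the squares of any five distinct null directions $\ell_{j}\in q^{\perp}$ form a basis, and we obtain
\[
\Ric'(h_{q}+\psi_{q}\eta)=\sum_{j=1}^{5}\re\left(c_{j}e^{iq\cdot X}\right)\ell_{j}\otimes\ell_{j}.
\]
The coefficients are bounded, and they fulfill the second condition because $q\cdot\ell_{j}=0$.

Now we sum over $q$ and collect equal directions. This gives the first two conditions with bounded functions $F_{A}$. We choose constants $c_{A}>\sup|F_{A}|$ and put
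\[
\psi_{0}=-\frac{1}{2}\sum_{A}c_{A}(\ell_{A}\cdot X)^{2}.
\]
Then $\Box\psi_{0}=0$, and (\ref{eq:conformal}) gives $\Ric'(\psi_{0}\eta)=\sum_{A}c_{A}\ell_{A}\otimes\ell_{A}$. Finally, with $\psi=\psi_{0}+\sum_{q}\psi_{q}$, the tensor $b=h+\psi\eta$ is a beam field with the positive densities $F_{A}+c_{A}$. This proves Proposition \ref{prop:beams}.

\section{How to Generate the Vacuum Solution}\label{sec:generate}

In the previous section the lens was expressed by beams. Now we will replace each beam by a circularly polarized gravitational wave of amplitude $\varepsilon$ and wavelength $\lambda=\sqrt{\varepsilon}$, up to constant factors. The construction is a relative of the geometric optics in \cite{CB,Touati}. It is much simpler, because the curvature stays bounded for this scaling. We give it in full, since we start from a linear solution and need precise control of the first derivatives. The reader who is mainly interested in lensing can take the following statement and go on to the next section.

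Let $b$ be a beam field and $\delta>0$. For pairwise distinct numbers $s_{A}>0$ we put
\[
k_{A}=s_{A}\ell_{A},\qquad a_{A}=\frac{\sqrt{2F_{A}}}{s_{A}},\qquad\Theta_{A}=\frac{k_{A}\cdot X}{\lambda}+\theta_{A}
\]
with constant phases $\theta_{A}$. We fix the $s_{A}$ so large that
\begin{equation}
\sum_{A}\|a_{A}\|_{C^{1}(\mathcal{D})}\leq\delta.\label{eq:small}
\end{equation}
Let $m_{A}=e_{A}+ie_{A}'$, where $e_{A},e_{A}',\omega_{A}$ is an orthonormal basis of $\mathbb{R}^{3}$. From now on, the constants $C$ and those in $O(\cdot)$ may depend on all these choices, but not on $\lambda$.

\begin{proposition}\label{prop:vacuum}
For all small $\lambda$ there is a smooth solution of $\Ric(g)=0$ on $\mathcal{D}$ of the form
\begin{equation}
g=\eta+\lambda^{2}b+\sum_{A}\re\left(\lambda^{2}a_{A}\,m_{A}\otimes m_{A}\,e^{i\Theta_{A}}+\lambda^{3}Y_{A,1}e^{i\Theta_{A}}+\lambda^{3}Y_{A,2}e^{2i\Theta_{A}}\right)+\varrho,\label{eq:expansion}
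\end{equation}
where the smooth tensors $Y_{A,n}$ do not depend on $\lambda$ and $\|\varrho\|_{C^{1}(\mathcal{D})}\leq C\lambda^{3}$.
\end{proposition}

\emph{The norm.} Let $B$ be the ball $|x|\leq R+2T$. Let $\chi(x)$ be a cutoff function which equals $1$ on $B$ and is supported in an open ball $B'$. We cut off $b$ and $a_{A}$ outside $B'$, so that they have compact support in $x$.

As is usual in nonlinear geometric optics \cite{JMR}, we treat the phases $\theta\in\mathbb{T}^{N}$ as additional variables. The vector fields
\[
Z\in\left\{ \partial_{\theta_{A}},\quad\partial_{j}-\lambda^{-1}\sum_{A}k_{A,j}\partial_{\theta_{A}}\right\} 
\]
have constant coefficients, so they commute with derivatives and with convolutions in $x$. At fixed $t$ we define
\[
\|f\|=\sum_{|I|\leq N+4}\|Z^{I}f\|_{L^{2}(\mathbb{R}^{3}\times\mathbb{T}^{N})}.
\]
In the variables $(x,\Theta)$ this is the usual Sobolev norm. Therefore it controls the supremum and obeys the usual estimates for products, compositions and commutators, with constants independent of $\lambda$. In this section $O(\lambda^{j})$ refers to this norm, uniformly for $0\leq t\leq T$. The explicit expressions below are smooth functions of $(\lambda,X,\Theta)$, so that each spacetime derivative $\partial$ costs them at most a factor $\lambda^{-1}$.

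\emph{The approximate solution.} Let $\bar{k}_{A}=(dt+\omega_{A}\cdot dx)/(2s_{A})$ and $\Xi^{A}=\bar{k}_{A}\otimes m_{A}-m_{A}\otimes\bar{k}_{A}$. We define
\[
W_{\mu\nu}=-\lambda^{2}\sum_{A}\re\left[\Xi_{\mu\alpha}^{A}\Xi_{\nu\beta}^{A}\,\partial^{\alpha}\partial^{\beta}\left(a_{A}e^{i\Theta_{A}}\right)\right],\qquad g_{1}=\eta+\lambda^{2}(b+W).
\]
The tensor $W$ is divergence-free because $\Xi^{A}$ is antisymmetric. It is traceless because $\bar{k}_{A}$ and $m_{A}$ are null and orthogonal. From $\Xi_{\mu\alpha}^{A}k_{A}^{\alpha}=-m_{A,\mu}$ we get
\[
W=\sum_{A}\re\left[\left(a_{A}\,m_{A}\otimes m_{A}+\lambda W_{A,1}+\lambda^{2}W_{A,2}\right)e^{i\Theta_{A}}\right]
\]
with smooth $W_{A,j}(X)$.

Let $\mathcal{N}$ be the set of $n\in\mathbb{Z}^{N}$ with $\sum_{A}|n_{A}|\in\{1,2\}$, and put $k_{n}=\sum_{A}n_{A}k_{A}$. The spatial part $\xi_{n}$ of $k_{n}$ is non-zero, because the $s_{A}$ are distinct. The covector $k_{n}$ is null exactly when only one $n_{A}$ is non-zero, because $\ell_{A}\cdot\ell_{B}\neq0$ for $A\neq B$. We write $osc$ for any sum $\sum_{n\in\mathcal{N}}S_{n}(X)e^{in\cdot\Theta}$ whose coefficients are smooth, compactly supported in $x$ and independent of $\lambda$.

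Now we expand $\Ric(g_{1})$ for $x\in B'$. The second condition for $b$ gives $\Box(a_{A}e^{i\Theta_{A}})=(\Box a_{A})e^{i\Theta_{A}}$. Hence the linear part is
\[
\lambda^{2}\Ric'(b)-\frac{\lambda^{2}}{2}\Box W=\frac{\lambda^{2}}{2}\sum_{A}a_{A}^{2}\,k_{A}\otimes k_{A}+\lambda^{2}osc+O(\lambda^{3}).
\]
The cubic and higher terms are $O(\lambda^{4})$. A quadratic term is $O(\lambda^{3})$ unless both derivatives act on phases. The remaining products of $b$ with a wave, or of two different waves, have the form $\lambda^{2}osc$.

The product of a wave with itself can be computed for constant $a_{A}$. Then we have a plane wave with the 2-metric
\[
\gamma=\left(\begin{array}{cc}
1+\lambda^{2}a_{A}\cos\Theta_{A} & -\lambda^{2}a_{A}\sin\Theta_{A}\\
-\lambda^{2}a_{A}\sin\Theta_{A} & 1-\lambda^{2}a_{A}\cos\Theta_{A}
\end{array}\right).
\]
It is non-diagonal with constant determinant, just as in \cite{AK}. By (\ref{eq:Ruu}) its contribution is $-\frac{1}{2}\lambda^{2}a_{A}^{2}k_{A}\otimes k_{A}$, which cancels the beam. Therefore
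\begin{equation}
\Ric(g_{1})=\lambda^{2}osc+O(\lambda^{3})\quad\mbox{for }x\in B'.\label{eq:ric1}
\end{equation}

We use a generalized wave gauge \cite{Ringstrom}, defined by
\[
\Upsilon_{\mu}(g)=g^{\alpha\beta}\left(\partial_{\alpha}g_{\beta\mu}-\tfrac{1}{2}\partial_{\mu}g_{\alpha\beta}\right)-\lambda^{2}\left(\partial^{\alpha}b_{\alpha\mu}-\tfrac{1}{2}\partial_{\mu}\tr b\right).
\]
The reduced Ricci tensor is
\[
E(g)_{\mu\nu}=R_{\mu\nu}-\nabla_{(\mu}\Upsilon_{\nu)}=-\tfrac{1}{2}g^{\alpha\beta}\partial_{\alpha}\partial_{\beta}g_{\mu\nu}+Q(g)_{\mu\nu},
\]
where $Q$ is a polynomial of degree two in $\partial g$ with coefficients smooth in $(\lambda,X,g)$. The linear part of $\Upsilon(g_{1})$ vanishes. So $\Upsilon(g_{1})$ is $\lambda^{3}$ times a trigonometric polynomial of degree two in $\Theta$, up to $O(\lambda^{4})$. Together with (\ref{eq:ric1}) we obtain, for $x\in B'$,
\[
E(g_{1})=\lambda^{2}\sum_{n\in\mathcal{N}}S_{n}e^{in\cdot\Theta}+O(\lambda^{3}).
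\]
To remove the sum, we put $\hat{g}=g_{1}+\lambda^{3}r$ with $r=\sum_{n\in\mathcal{N}}r_{n}e^{in\cdot\Theta}$, where
\[
ik_{n}^{\alpha}\partial_{\alpha}r_{n}=S_{n},\quad r_{n}|_{t=0}=0\quad\mbox{if }k_{n}\mbox{ is null},\qquad r_{n}=-\frac{2\lambda S_{n}}{k_{n}\cdot k_{n}}\quad\mbox{otherwise}.
\]
Then $E(\hat{g})=E(g_{1})-\frac{1}{2}\lambda^{3}\Box r+O(\lambda^{3})$, and we arrive at
\begin{equation}
\chi E(\hat{g})=O(\lambda^{3}),\qquad\hat{g}-\eta=O(\lambda^{2}),\qquad\partial\hat{g}=O(\lambda),\qquad\partial^{2}\hat{g}=O(1).\label{eq:approx}
\end{equation}
At $t=0$ the difference $\hat{g}-g_{1}$ and its first derivatives are $O(\lambda^{3})$.

\emph{The constraints.} Let $U=(\bar{g},K)$ consist of a 3-metric and a second fundamental form, and let $U_{1}$ be induced by $g_{1}$ at $t=0$. The constraint map has the form
\[
\mathcal{C}(U)=\left(R(\bar{g})+(\tr K)^{2}-|K|^{2},\ \mathrm{div}K-d\,\tr K\right)=L(\bar{g}-\mathbf{1},K)+\partial_{j}J^{j}+J^{0}.
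\]
Here $\mathbf{1}$ is the Euclidean metric, and the linear part is
\[
L(y,K)=\left(\partial_{i}\partial_{j}y_{ij}-\Delta y_{jj},\ \partial_{j}K_{ij}-\partial_{i}K_{jj}\right).
\]
The terms $J^{j}$ are linear in $(\partial\bar{g},K)$, with smooth coefficients which vanish at $\bar{g}=\mathbf{1}$. The term $J^{0}$ is quadratic in $(\partial\bar{g},K)$.

Let $\Delta^{-1}$ be the convolution with the Newtonian kernel, smoothly cut off beyond the diameter of $B'$. It inverts $\Delta$ on $B'$ for sources supported in $B'$, and its Fourier multiplier is $O((1+|\xi|)^{-2})$. For a source $f=(f_{0},f_{i})$ we define $Pf=(y,K)$ by
\[
y_{ij}=-\tfrac{1}{2}\delta_{ij}\Delta^{-1}f_{0},\qquad K_{ij}-\delta_{ij}K_{ll}=\Delta^{-1}\left(\partial_{i}f_{j}+\partial_{j}f_{i}-\delta_{ij}\partial_{l}f_{l}\right).
\]
Then $LPf=f$ on $B'$ for such sources. With $|(y,K)|_{*}=\|y\|+\|\nabla y\|+\|K\|$ we have
\begin{equation}
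|Pf|_{*}+|P\partial_{j}f|_{*}\leq C\|f\|.\label{eq:P}
\end{equation}
A fixed point of the map
\[
\mathcal{A}(V)=-P\left[\chi\left(\mathcal{C}(U_{1}+V)-LV\right)\right]
\]
solves $\mathcal{C}(U_{1}+V)=0$ on $B$.

The constraints are components of the Einstein tensor, so (\ref{eq:ric1}) gives $\chi\mathcal{C}(U_{1})=\lambda^{2}osc+O(\lambda^{3})$. Every oscillating term is almost a small divergence,
\[
\lambda^{2}Se^{in\cdot\Theta}=\partial_{j}\left(\frac{\lambda^{3}\xi_{n}^{j}}{i|\xi_{n}|^{2}}Se^{in\cdot\Theta}\right)+O(\lambda^{3}),
\]
and (\ref{eq:P}) implies $|\mathcal{A}(0)|_{*}\leq C\lambda^{3}$. For $|V|_{*}\leq\lambda$, the quantities $\bar{g}-\mathbf{1}$, $\partial\bar{g}$ and $K$ of $U_{1}+V$ are $O(\lambda)$. Hence $J^{j}$ and $J^{0}$ have the Lipschitz constant $C\lambda$ on this ball, and by (\ref{eq:P}) the same is true for $\mathcal{A}$. For small $\lambda$ we obtain a fixed point with $|V|_{*}\leq C\lambda^{3}$.

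This fixed point has compact support, and it is smooth. To see the latter, apply $Z^{I}$ with $|I|>N+4$ to the iteration. The derivatives of top order occur with a factor $C\lambda$ which does not depend on $I$, and the other terms are bounded by the lower norms. By induction on $|I|$, the iterates are bounded in every higher norm.

We complete $U_{1}+V$ to Cauchy data for $g$. The lapse and the shift are those of $g_{1}$, the tensor $K$ determines $\partial_{t}g_{ij}$, and $\Upsilon(g)=0$ determines $\partial_{t}g_{0\mu}$. These are smooth algebraic relations between $g$ and its first derivatives, and $\Upsilon(g_{1})=O(\lambda^{3})$. So the difference $v=g-\hat{g}$ obeys
\[
\mathcal{E}(0)\leq C\lambda^{3},\qquad\mbox{where}\quad\mathcal{E}(t)=\|v\|+\|\partial v\|.
\]

\emph{The evolution.} With these data we solve the quasilinear wave equation $E(g)=(1-\chi)E(\hat{g})$, i.e.,
\[
g^{\alpha\beta}\partial_{\alpha}\partial_{\beta}v=-\left(g^{\alpha\beta}-\hat{g}^{\alpha\beta}\right)\partial_{\alpha}\partial_{\beta}\hat{g}+2\left(Q(g)-Q(\hat{g})\right)+2\chi E(\hat{g}).
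\]
A smooth solution exists locally, and it can be continued as long as it stays close to $\eta$ and bounded in $C^{2}$ \cite{Ringstrom}. Assume that $\mathcal{E}\leq\lambda$ on some time interval. By (\ref{eq:approx}) the right hand side has norm at most $C(\mathcal{E}+\lambda^{3})$. At this point the bound $\partial^{2}\hat{g}=O(1)$ is essential.

We divide the equation by $-g^{00}$ and apply $Z^{I}$ with $|I|\leq N+4$. The coefficients differ from $\eta^{\alpha\beta}$ by $O(\lambda)$. The commutator contains only the derivatives $\partial_{j}\partial_{\beta}v$, with at most $N+3$ fields $Z$ acting on them. Since $\partial_{j}$ is a combination of the $Z$ with coefficients $O(\lambda^{-1})$, the commutator is bounded in $L^{2}$ by $C\lambda\cdot\lambda^{-1}\|\partial v\|$. Because $\partial g$ is bounded, the energy inequality gives
\[
\mathcal{E}(t)\leq C\lambda^{3}+C\intop_{0}^{t}\mathcal{E}(t')dt'.
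\]
By Gronwall's lemma $\mathcal{E}\leq C\lambda^{3}$, which improves the assumption for small $\lambda$. Therefore the solution exists for $0\leq t\leq T$ and obeys this bound.

Finally, $E(g)=0$ for $x\in B$, and the constraints and $\Upsilon=0$ hold on $\{0\}\times B$. By the standard propagation of the gauge condition \cite{Ringstrom}, $\Upsilon$ and $\Ric(g)$ vanish on the domain of dependence of $\{0\}\times B$. This domain contains $\mathcal{D}$, because the speed of light of $g$ is less than $2$. Now we fix any $\theta$. The term $v$, the terms with $W_{A,2}$ and the non-null modes of $\lambda^{3}r$ are $O(\lambda^{3})$ in $C^{1}$. So $g$ has the form (\ref{eq:expansion}), and Proposition \ref{prop:vacuum} is proved.

\section{Gravitational Lensing for the Vacuum Solution}\label{sec:lensing}

In this section, we will follow the light rays of the metric (\ref{eq:expansion}). The waves exert a force of order $\lambda$ on a photon, which is much larger than the force $\lambda^{2}$ of the lens. For most rays this force oscillates and averages out. A ray which travels along with one of the waves sees no oscillation, but then the force itself is small. Both cases together will cover all rays.

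Given $h$ and $\delta$, we take $b,\psi$ from Proposition \ref{prop:beams} and $g$ from Proposition \ref{prop:vacuum}. Now $O(\cdot)$ means a uniform pointwise bound, and $C_{0}$ denotes constants which depend only on $T$. By (\ref{eq:small}) and (\ref{eq:expansion}),
\begin{equation}
\left|g-(1+\varepsilon\psi)(\eta+\varepsilon h)\right|\leq C_{0}\delta\varepsilon+O(\lambda^{3}),\qquad\partial g=O(\lambda).\label{eq:close}
\end{equation}

Let $x(t)$ be a light ray of $g=\eta+H$ and $p=(1,\dot{x})$. For a 4-vector $Y$ we put $(\Pi Y)^{i}=Y^{i}-\dot{x}^{i}Y^{0}$, so that $\Pi p=0$. The geodesic equation is
\[
\ddot{x}=\mathcal{F}[H]+O(|H||\partial H|),\qquad\mathcal{F}[H]=-\Pi\left(\partial_{\alpha}H_{\beta}{}^{\nu}-\tfrac{1}{2}\partial^{\nu}H_{\alpha\beta}\right)p^{\alpha}p^{\beta},
\]
where $\Pi$ acts on the index $\nu$. In particular $\ddot{x}=O(\lambda)$, and $p\cdot p=O(\lambda^{2})$ because the ray is null. The nonlinear term and $\mathcal{F}[\varrho]$ are $O(\lambda^{3})$. The conformal part gives $\mathcal{F}[\lambda^{2}\psi\eta]=O(\lambda^{4})$.

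Now we consider one oscillating term $\lambda^{j}Ye^{in\Theta}$ of (\ref{eq:expansion}) and drop the index $A$. Either $j=2$ and $Y=a\,m\otimes m$, or $j=3$. Its force is
\begin{equation}
-ins\lambda^{j-1}e^{in\Theta}\left[(\ell\cdot p)\,\Pi(Yp)-\tfrac{1}{2}Y(p,p)\,\Pi\ell\right]+\lambda^{j}e^{in\Theta}\mathcal{F}[Y].\label{eq:force}
\end{equation}
The last term is at most $C_{0}\lambda^{2}\|a\|_{C^{1}}$ for $j=2$, and it is $O(\lambda^{3})$ for $j=3$. For the first term let $\vartheta=|\dot{x}-\omega|$, which changes only by $O(\lambda)$ along the ray. Then
\[
|\Pi\ell|=\vartheta,\qquad|m\cdot p|\leq\sqrt{2}\,\vartheta,\qquad\ell\cdot p=-\tfrac{1}{2}\vartheta^{2}+O(\lambda^{2}).
\]

If $\vartheta\leq\sqrt{\lambda}$ at the start, then the bracket in (\ref{eq:force}) is $O(\lambda^{3/2})$ for $j=2$ and $O(\lambda^{1/2})$ for $j=3$. So the first term is $O(\lambda^{5/2})$ along the whole ray.

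Otherwise $\vartheta\geq\sqrt{\lambda}/2$ and $|\ell\cdot p|\geq\vartheta^{2}/3$ along the ray. Because $\dot{\Theta}=s(\ell\cdot p)/\lambda$, the first term equals
\[
-\lambda^{j}\,\mathcal{J}\,\frac{d}{dt}e^{in\Theta},\qquad\mathcal{J}=\Pi(Yp)-\frac{Y(p,p)}{2\,\ell\cdot p}\,\Pi\ell.
\]
For $j=2$ we have $\mathcal{J}=a\mathcal{J}_{0}(\dot{x})$ with $|\mathcal{J}_{0}|\leq C_{0}$ and $\dot{\mathcal{J}}_{0}=O(\lambda/\vartheta)=O(\lambda^{1/2})$. For $j=3$ we have $\mathcal{J}=O(1/\vartheta)$ and $\dot{\mathcal{J}}=O(1/\vartheta+\lambda/\vartheta^{3})$, and both are $O(\lambda^{-1/2})$. After an integration by parts, the time integral of the first term is at most $C_{0}\lambda^{2}\|a\|_{C^{1}}+O(\lambda^{5/2})$.

We sum over all waves and use (\ref{eq:small}) and Proposition \ref{prop:beams}. For every ray we obtain
\begin{equation}
\left|\dot{x}(t)-\dot{x}(t_{0})-\varepsilon\intop_{t_{0}}^{t}\mathcal{F}[h]\,dt'\right|\leq C_{0}\delta\varepsilon+O(\lambda^{5/2}).\label{eq:deflection}
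\end{equation}
The corresponding ray of $\eta+\varepsilon h$ obeys the same formula with the error $O(\varepsilon^{2})$. By (\ref{eq:close}), the initial velocities of the two rays differ by at most $C_{0}\delta\varepsilon+O(\lambda^{3})$. Both rays stay within $O(\lambda)$ of the same straight line, in position and velocity. Since $\partial h$ is uniformly continuous on $\mathcal{D}$, the two integrals of $\mathcal{F}[h]$ differ by $o(1)$. Therefore the velocities, and then the positions, differ by at most $C_{0}\delta\varepsilon+o(\varepsilon)$.

Finally, we let $\delta$ tend to zero slowly. For $\delta=1/l$ we choose $\varepsilon_{l}$ so small that, for $\varepsilon\leq\varepsilon_{l}$, all remainders above are at most $\varepsilon/l$ and $|\varepsilon\psi|+|\partial g|\leq1/l$. We may assume that $\varepsilon_{l}$ decreases to zero. For $\varepsilon_{l+1}<\varepsilon\leq\varepsilon_{l}$ we put $g_{\varepsilon}=g$ and $\Omega_{\varepsilon}^{2}=1+\varepsilon\psi$. This proves Theorem \ref{thm:weak}.

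The Friedmann models are locally conformally flat. So the theorem also applies to the linear lensing by any density perturbation in a bounded, conformally flat patch of an expanding universe.

\section{A Coherent Model for Lenses in the Strong Field}\label{sec:strong}

The result of section \ref{sec:lensing} is of first order on a fixed region, and therefore it does not describe multiple images. In this section we will treat lenses of finite strength for one line of sight. The spacetimes are the pp-waves
\begin{equation}
ds^{2}=-2\,du\,dv+dx_{1}^{2}+dx_{2}^{2}-2V(u,x)\,du^{2},\qquad\Ric=(\Delta_{x}V)\,du^{2}.\label{eq:pp}
\end{equation}
They are exact vacuum solutions if $V$ is harmonic in $x\in\mathbb{R}^{2}$. We take a smooth $V$ which is a harmonic polynomial in $x$ and is supported in a slab $0<u<\tau$, and we call it a \emph{vacuum slab} of thickness $\tau$. Outside the slab the spacetime is flat. The light rays with parameter $u$ obey
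\[
\frac{dx}{du}=p,\qquad\frac{dp}{du}=-\nabla V,\qquad\frac{dv}{du}=\frac{1}{2}|p|^{2}-V.
\]
Here $u$ plays the role of the distance along the line of sight and $v$ that of the arrival time. The passage through the slab defines a symplectic \emph{transfer map} $\mathcal{T}$ of $(x,p)$ and a delay $S(x,p)$ in $v$. The delay is the action, so that
\begin{equation}
dS=\mathcal{T}^{*}(p\cdot dx)-p\cdot dx.\label{eq:action}
\end{equation}

Two basic maps are the free flight and the thin lens with potential $\phi$,
\[
D_{\tau}(x,p)=(x+\tau p,\,p),\qquad K_{\phi}(x,p)=(x,\,p-\nabla\phi(x)).
\]
The thin lens has the delay $-\phi$ and the surface density $\Delta\phi/8\pi$. The composition of $K_{\phi}$ with two free flights gives the usual lens equation and Fermat potential \cite{SEF}. At first sight the vacuum allows only harmonic $\phi$, i.e., zero surface density. In fact there is no restriction.

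\begin{theorem}\label{thm:strong}
Let $\mathcal{T}$ be a smooth symplectic embedding of a neighborhood of a closed ball of $\mathbb{R}^{4}$ into $\mathbb{R}^{4}$, and let $S$ satisfy (\ref{eq:action}). For every $k$ and $\delta>0$ there is a vacuum slab of thickness less than $\delta$ whose transfer map and delay are defined on the ball and are $\delta$-close to $\mathcal{T}$ and $S$ in $C^{k}$. In particular this holds for $\mathcal{T}=K_{\phi}$ and $S=-\phi$ with any smooth $\phi$.
\end{theorem}

The main idea is that two opposite tidal kicks have a net focusing effect. This is the strong focusing of accelerators \cite{CLS}, which also traps particles in gravitational waves \cite{BBC}. The limit in step 2 below is a standard device of control theory, see \cite{BP}. The opposite sign will be obtained by sending the rays through focal points inside the slab.

Let $\mathcal{G}_{\tau}$ be the set of symplectic diffeomorphisms of $\mathbb{R}^{4}$ which, for every $\delta>0$, can be approximated in every $C^{k}$ on every compact set by transfer maps of vacuum slabs of thickness less than $\tau+\delta$. Then $D_{\tau}\in\mathcal{G}_{\tau}$, and by stacking slabs we get $\mathcal{G}_{\tau}\mathcal{G}_{\tau'}\subset\mathcal{G}_{\tau+\tau'}$. A symplectic diffeomorphism which is a smooth limit, on compact sets, of elements of $\mathcal{G}_{\tau}$ with $\tau\to0$ belongs to $\mathcal{G}_{0}$. Now we proceed in five steps.
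\begin{enumerate}
\item Let $f$ be a harmonic polynomial. Take $V=\tau^{-1}\beta(u/\tau)f(x)$, where $\beta$ is a bump function on $(0,1)$ with integral $1$. In the variable $s=u/\tau$ the ray equations are $dx/ds=\tau p$ and $dp/ds=-\beta\nabla f$. They are smooth at $\tau=0$, so $K_{f}\in\mathcal{G}_{0}$.
\item The map $K_{-f/\sqrt{\tau}}\,D_{\pm\tau}\,K_{f/\sqrt{\tau}}$ sends $(x,p)$ to
\begin{equation}
x'=x\pm\tau p\mp\sqrt{\tau}\,\nabla f(x),\qquad p'=p+\frac{\nabla f(x')-\nabla f(x)}{\sqrt{\tau}}.\label{eq:doublet}
\end{equation}
For $\tau\to0$ it converges smoothly on compact sets to $K_{\pm|\nabla f|^{2}/2}$. The upper sign shows that $K_{|\nabla f|^{2}/2}\in\mathcal{G}_{0}$.
\item The choice $f=(x_{1}^{2}-x_{2}^{2})/\sqrt{2\tau}$ gives the converging lens $\Lambda=K_{|x|^{2}/\tau}\in\mathcal{G}_{0}$. On each pair $(x_{i},p_{i})$ we have
\[
D_{\tau}\Lambda=\left(\begin{array}{cc}
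-1 & \tau\\
-2/\tau & 1
\end{array}\right),\qquad(D_{\tau}\Lambda)^{2}=-1.
\]
Therefore $D_{-\tau}=\Lambda(D_{\tau}\Lambda)^{3}\in\mathcal{G}_{3\tau}$. Now the lower sign in (\ref{eq:doublet}) shows that $K_{-|\nabla f|^{2}/2}\in\mathcal{G}_{0}$.
\item Let $z=x_{1}+ix_{2}$. For $f=\re\,F(z)$ we have $|\nabla f|^{2}=|F'|^{2}$. So $K_{\pm|P|^{2}}\in\mathcal{G}_{0}$ for every complex polynomial $P(z)$. Every real polynomial in $x$ is a sum of terms
\[
\re(P\bar{Q})=\tfrac{1}{4}|P+Q|^{2}-\tfrac{1}{4}|P-Q|^{2}.
\]
Because $K_{\phi}K_{\phi'}=K_{\phi+\phi'}$ and polynomials are dense, $K_{\phi}\in\mathcal{G}_{0}$ for every smooth $\phi$.
\item The passage from thin lenses to general maps is a known argument, compare \cite{Turaev}. Let $l=c\cdot p+c'\cdot x$ be a linear form with $c\neq0$. We choose a symmetric matrix $A$ with $Ac=c/\tau-c'$ and put $M=D_{\tau}K_{x\cdot Ax/2}$. Then $l$ is the composition of $c\cdot x/\tau$ with $M$. So the time-one flow of the Hamiltonian $\kappa l^{n}$ is $M^{-1}K_{\phi}M\in\mathcal{G}_{4\tau}$, where $\phi=\kappa(c\cdot x/\tau)^{n}$. Since $\tau$ is arbitrary, this flow belongs to $\mathcal{G}_{0}$ for all real $\kappa$. For $c=0$ it is a thin lens. The powers $l^{n}$ span all polynomials in $(x,p)$.

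After a translation, the ball is centered at the origin. The family $(\mathcal{T}(s\,\cdot)-\mathcal{T}(0))/s+s\mathcal{T}(0)$ joins $\mathcal{T}$ to a linear symplectic map, which can be joined to the identity. The ball is simply connected, so this isotopy is generated by a time-dependent Hamiltonian. We approximate it by polynomials which are piecewise constant in time. By the Lie-Trotter product formula, $\mathcal{T}$ is then a limit in $C^{k+1}$ on the ball of finite products of the flows above.
\end{enumerate}
By (\ref{eq:action}) the delays converge in $C^{k}$ up to a constant. This constant is adjusted by adding a function of $u$ to $V$, which does not change the transfer map. This proves Theorem \ref{thm:strong}.

Finally, the implicit function theorem shows that every non-degenerate image of a thin lens has a counterpart for the vacuum slab, with almost the same position, magnification and time delay. The singular isothermal sphere has $\phi=4\pi\sigma^{2}|x|$, which we smooth in an arbitrarily small disk. So the deflection angle $4\pi\sigma^{2}$ of \cite{AK} and the two images of this lens are produced, to any accuracy and for any $\sigma$, by exact vacuum solutions on the standard $\mathbb{R}^{4}$. No exotic smoothness structure is needed.

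\section{The Equation of State for Vacuum Lenses}\label{sec:state}

We have seen that light rays do not separate vacuum from matter. The equation of state does, because it depends on the conformal factor. If vacuum metrics have the expansion $\eta+\varepsilon h+o(\varepsilon)$ without such a factor, then an observer will assign to them the effective source $8\pi T=\varepsilon(\Ric'(h)-\frac{1}{2}R'(h)\eta)$. The next statement adapts the trace theorem of \cite{GW} to this limit.

\begin{theorem}\label{thm:state}
Let $g_{\varepsilon}$ be smooth vacuum metrics on $\mathcal{D}$ with $g_{\varepsilon}=\eta+\varepsilon h+o(\varepsilon)$ uniformly and $\partial g_{\varepsilon}\to0$ in $L^{2}$. Then $R'(h)=0$ in the sense of distributions. So the effective density and pressures obey $\rho=p_{1}+p_{2}+p_{3}$.
\end{theorem}

For the proof we write $R_{\mu\nu}=\partial_{\alpha}A_{\mu\nu}^{\alpha}-B_{\mu\nu}$ with
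\[
A_{\mu\nu}^{\alpha}=\Gamma_{\mu\nu}^{\alpha}-\delta_{\nu}^{\alpha}\Gamma_{\mu\beta}^{\beta},\qquad B_{\mu\nu}=\Gamma_{\mu\beta}^{\alpha}\Gamma_{\nu\alpha}^{\beta}-\Gamma_{\mu\nu}^{\alpha}\Gamma_{\alpha\beta}^{\beta}.
\]
The density $\mathfrak{g}^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ is parallel, which gives $(\partial_{\alpha}\mathfrak{g}^{\mu\nu})A_{\mu\nu}^{\alpha}=-2\mathfrak{g}^{\mu\nu}B_{\mu\nu}$. We contract $R_{\mu\nu}=0$ with $\mathfrak{g}^{\mu\nu}+\eta^{\mu\nu}$ and obtain
\[
\partial_{\alpha}\left[(\mathfrak{g}^{\mu\nu}+\eta^{\mu\nu})A_{\mu\nu}^{\alpha}\right]+(\mathfrak{g}^{\mu\nu}-\eta^{\mu\nu})B_{\mu\nu}=0.
\]
With $H=g_{\varepsilon}-\eta$ this reads $2R'(H)=\partial\,O(|H||\partial H|)+O(|H||\partial H|^{2})$. Both terms $O(\cdot)$ are $o(\varepsilon)$ in $L^{1}$. After division by $\varepsilon$ we get $R'(h)=0$, as claimed. In particular, the factor $\Omega_{\varepsilon}$ in Theorem \ref{thm:weak} cannot be omitted for a lens made of dust.

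Now we will build an isothermal halo which needs no conformal factor. Let $r_{c}>0$ be a core radius and $q=\sqrt{|x\times\omega|^{2}+r_{c}^{2}}$. We superpose stationary beams through the core from all directions,
\[
h=-\frac{4}{3\pi}\intop_{S^{2}}\ln(r_{c}+q)\;\ell\otimes\ell\;d\omega.
\]
The integrand is traceless and divergence-free, and $\Delta\ln(r_{c}+q)=r_{c}/q^{3}$. Therefore
\[
\Ric'(h)=\frac{2r_{c}}{3\pi}\intop_{S^{2}}q^{-3}\,\ell\otimes\ell\;d\omega.
\]
The Riemann sums for $h$ are beam fields, and they converge in $C^{1}(\mathcal{D})$. So the proof of Theorem \ref{thm:weak} applies with $\psi=0$ and $\Omega_{\varepsilon}=1$. We put $\varepsilon=\sigma^{2}$ and $r=|x|$. From $\int q^{-3}d\omega=4\pi/(r_{c}(r^{2}+r_{c}^{2}))$ we get the effective density
\[
\rho(r)=\frac{\sigma^{2}}{3\pi(r^{2}+r_{c}^{2})}.
\]
The tensor $h$ is static and spherically symmetric. After a radial change of coordinates, $\varepsilon h=-2\Phi\,dt^{2}-2\Psi\,dx^{2}$ with $\Delta\Phi=8\pi\rho$ and $\Delta\Psi=4\pi\rho$. Light responds to $\Phi+\Psi$, for which $\Delta(\Phi+\Psi)=12\pi\rho$. Dust of density $\rho_{d}$ gives $8\pi\rho_{d}$ instead. Slow particles respond to $\Phi$ alone. Indeed, the integration by parts of section \ref{sec:lensing} also applies to them, since $\ell\cdot p$ stays away from zero.

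This has the following consequences:
\begin{itemize}
\item (i) To first order, and at every radius, the vacuum halo lenses like dust of density $\rho_{d}=\sigma^{2}/(2\pi(r^{2}+r_{c}^{2}))$. This is the cored isothermal sphere, whose deflection angle tends to $4\pi\sigma^{2}$ far from the core.
\item (ii) The equation of state for the mean pressure is $w=1/3$. By Theorem \ref{thm:state}, no vacuum lens in this weak field limit has $w=0$ and a non-zero density.
\item (iii) The acceleration corresponds to a flat rotation curve with $r\Phi'\to8\sigma^{2}/3$. Dust with the same lensing has $r\Phi'\to2\sigma^{2}$. The ratio $4/3$ distinguishes the two halos.
\end{itemize}
Therefore a test has to combine lensing with the motion of massive bodies, as proposed in \cite{FV}. Such a measurement for a galaxy cluster gave a value compatible with $w=0$ \cite{Sartoris}, and we do not claim that real halos consist of gravitational waves.

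Our results also have mathematical limits. Theorem \ref{thm:weak} concerns paths and arrival times on a bounded region. It does not concern redshifts, and for a general $h$ the uniform beams may carry much more energy than the matter they imitate. The waves of Theorem \ref{thm:strong} are not asymptotically flat. It remains open whether a fixed lens of finite strength can be approximated by vacuum spacetimes for all lines of sight at once.

\end{document}
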